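\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\graph}{graph}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Zeros and ratio asymptotics in the non-Hermitian\\ matrix Nevai class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
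We study $r\times r$ matrix polynomials generated by a three-term recurrence
whose coefficients are arbitrary complex matrices with limits $A,B,C$. For
Hermitian recurrences, Delvaux and Dette expressed the limiting ratio and the
limiting zero distribution through the $r$ smallest roots of a quadratic
eigenvalue problem. We show that their formulas need neither symmetry nor
nonsingular limits when a certain set $\Gamma_0$ has no interior and does not
separate the plane. In general the formulas fail, and for generic $(A,B,C)$ we
determine exactly what replaces them. Both limits always exist, they are given by
a subharmonic selection of $r$ of the $2r$ roots, and every such selection
occurs. On an open set of triples there are at least $2^{\lfloor r/2\rfloor}$
different limiting zero distributions. For degenerate triples the limit need not
exist. The selections are realized by means of a $\dbar$-problem.
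\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Fix $r\geq1$ and define $r\times r$ matrix polynomials by $P_{-1}=0$, $P_0=I_r$ and
\begin{equation}\label{rec}
xP_n(x)=A_{n+1}P_{n+1}(x)+B_nP_n(x)+C_nP_{n-1}(x),\qquad n\geq0 .
\end{equation}
The coefficients are complex matrices, the $A_n$ are nonsingular, and no symmetry
is imposed. The recurrence is encoded in the block Jacobi matrix
\[
J_n=\begin{pmatrix}B_0&A_1&&\\ C_1&B_1&\ddots&\\ &\ddots&\ddots&A_{n-1}\\
&&C_{n-1}&B_{n-1}\end{pmatrix},
\]
with $D_n(x):=\det(x-J_n)=\det(A_1\cdots A_n)\det P_n(x)$. The $rn$ zeros of
$D_n$ are called the zeros of $P_n$, and $\nu_n$ denotes their normalized
counting measure. We say that \eqref{rec} is in the \emph{Nevai class}
$\N(A,B,C)$ if
\begin{equation}\label{nevai}
A_n\to A,\qquad B_n\to B,\qquad C_n\to C .
\end{equation}

In the Hermitian case $B_n=B_n^*$, $C_n=A_n^*$, the existence of
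$\lim P_nP_{n+1}^{-1}$ is due to Dur\'an \cite{Duran}; see \cite{DDV} for
singular limits. Dur\'an, L\'opez-Rodr\'iguez and Saff \cite{DLS} found the limit
of $\nu_n$ when $A$ is Hermitian. Delvaux and Dette \cite{DD} treated every
nonsingular $A$. They showed that the eigenvalues of the limiting ratio are the
$r$ smallest roots of a quadratic eigenvalue problem, and that $\nu_n$ tends to
the limiting eigenvalue distribution $\mu_0$ of the associated block Toeplitz
matrices. They proposed non-Hermitian recurrences, and wider bands, for further
study.

Several parts of the non-Hermitian problem have been examined. Constant
coefficients go back to Widom \cite{Widom}; see also \cite{Del,KS1,KS3}.
Koekenbier and Schulz-Baldes \cite{KS2} allow perturbations in the corners of the
matrix. Branquinho, Marcell\'an and Mendes \cite{BMM} give ratio asymptotics
under \eqref{nevai} away from the limit set of the zeros, without locating that
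set. Borcea, Friedland and Shapiro \cite{BFS} prove a Poincar\'e--Perron theorem
with parameters. For scalar band matrices sampled from a piecewise analytic
symbol, Shapiro \cite{Sh} obtains convergence to the averaged Toeplitz measure
when its support has zero area.

This paper has three aims. The first is to remove all hypotheses on the
coefficients from the ratio asymptotics of \cite{DD}. They hold, up to a discrete
set, in the whole unbounded component $\Omega$ of the complement of Widom's set
$\Gamma_0$. It follows that $\nu_n\to\mu_0$ whenever $\Omega$ is dense. This part
rests on the finite section method \cite{BS} and on the rescaling used in
\cite{SS,Widom}.

The second aim is to decide what happens when $\Gamma_0$ separates the plane. One
would like $\nu_n\to\mu_0$ to persist, at least for generic $(A,B,C)$. It does
not, for any $r\geq2$, even though the support of $\mu_0$ then has zero area. We
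prove that under a mild nondegeneracy condition the ratio and the zero
distribution nevertheless converge for \emph{every} recurrence in the class. The
limits are described by a selection of $r$ roots, which need not be the smallest
ones.

The third aim, and the main result, is the converse (Theorem~\ref{thm:main}). For
an open dense set of triples of full measure, every selection that satisfies an
evident subharmonicity condition is produced by a recurrence in $\N(A,B,C)$. Thus
the finite set of possible limits is known exactly. Subharmonic functions pieced
together from branches of an algebraic function were studied for their own sake
in \cite{BBB,BoSh}. Our construction adapts the dressing method of inverse
scattering \cite{BC,ZM} and the double commutation method \cite{GT}.

The converse uses a transversality assumption. For nondegenerate triples that
violate it, we obtain a finite list containing all limits, but we do not
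determine which of its members occur.

The results for the Nevai class are stated in Section~\ref{sec:results}.
Section~\ref{sec:general} extends the first of them to slowly varying and
periodic coefficients. Section~\ref{sec:examples} gives examples with several
limits and with no limit. The remaining proofs are collected in
Section~\ref{sec:proofs}.

\section{Statement of results: the non-Hermitian Nevai class}\label{sec:results}

\subsection{The quadratic eigenvalue problem}

Put
\[
F(z,x)=zC+B+z^{-1}A-xI_r,\qquad f(z,x)=\det F(z,x).
\]
The polynomial $z^rf(z,x)$ has degree at most $2r$ in $z$. We list its roots with
multiplicity, adding $\infty$ when the degree drops, so that
\[
|z_1(x)|\leq|z_2(x)|\leq\dots\leq|z_{2r}(x)|.
\]
Define
\[
\Gamma_0=\{x: |z_r(x)|=|z_{r+1}(x)|\},\qquad
\Gamma=\{x: |z_j(x)|=|z_{j+1}(x)|\text{ for some }j\}.
\]
Points with $f(\cdot,x)\equiv0$ are included in both sets. These sets are
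semialgebraic. Hence their complements have finitely many components, and each of
them has zero area if it has no interior points.

Call $\rho>0$ \emph{separating} at $x$ if $|z_r(x)|<\rho<|z_{r+1}(x)|$.
Equivalently, $f(\cdot,x)$ has no zeros and winding number zero on $|z|=\rho$.
For large $|x|$ the radius $1$ is separating, so $\Gamma_0$ is compact. Let
$\Omega$ be the unbounded component of $\C\setminus\Gamma_0$. For
$x\notin\Gamma_0$ and separating $\rho$ set
\[
g(x)=\frac1{2\pi}\int_0^{2\pi}\log|f(\rho e^{i\theta},x)|\ud\theta .
\]
This harmonic function does not depend on $\rho$. If $A$ is nonsingular, Jensen's
formula gives $g=\log|\det A|-\log|z_1\cdots z_r|$.

\subsection{Ratio asymptotics}

Let $G_n(x)$ be the bottom right $r\times r$ block of $(x-J_n)^{-1}$. Then
\begin{equation}\label{Gn}
P_{n-1}P_n^{-1}=G_nA_n,\qquad \det G_n=D_{n-1}/D_n .
\end{equation}
The objects $G_n$, $D_n$, $\nu_n$ make sense for singular $A_n$ as well, and the
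next two theorems allow this.

\begin{theorem}\label{thm:ratio}
Assume \eqref{nevai}, with arbitrary $A,B,C$. There is a set $E\subset\Omega$
without accumulation points in $\Omega$ such that $G_n\to G$ locally uniformly in
$\Omega\setminus E$. The limit depends only on $(A,B,C)$ and satisfies
$|\det G|=e^{-g}$. The matrix $R=GA$ has the eigenvalues $z_1,\dots,z_r$, and for
$k\leq r$,
\[
R\bv=z_k\bv\quad\Longleftrightarrow\quad \bigl(z_k^2C+z_k(B-xI_r)+A\bigr)\bv=0 .
\]
If the $A_n$ are nonsingular, then $P_nP_{n+1}^{-1}\to R$ locally uniformly in
$\Omega\setminus E$.
\end{theorem}

\subsection{Limiting zero distribution}

\begin{theorem}\label{thm:zeros}
Assume \eqref{nevai}. If $\Omega$ is dense in $\C$, then $\nu_n$ converges weakly
to the probability measure $\mu_0$ on $\Gamma_0$ with
\[
\int\log|x-t|^{-1}\ud\mu_0(t)=-\frac1r\,g(x),\qquad x\in\Omega .
\]
\end{theorem}

The hypothesis holds whenever $\Gamma_0\subset\R$. In particular these theorems,
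proved in Sections~\ref{pf:ratio} and~\ref{pf:zeros}, contain the limit formulas
of \cite[Theorems 2.3 and 2.5]{DD}.

\subsection{Selections of roots}

To enter the bounded components of $\C\setminus\Gamma_0$ we need an assumption;
see Section~\ref{ex:none}. If $A$ and $C$ are nonsingular and the roots at $x$
are simple, let $\bv_k(x)$ span the null space of $F(z_k(x),x)$.

\begin{definition}
The triple $(A,B,C)$ is \emph{nondegenerate} if $A$ and $C$ are nonsingular,
$\Gamma$ has no interior points, and at some $x$ with simple roots any $r$ of the
vectors $\bv_1(x),\dots,\bv_{2r}(x)$ are linearly independent.
\end{definition}

The points with simple roots then form the complement of a finite set. By
analytic continuation, the independence holds at all of them except for isolated
points.

\begin{definition}
Let $(A,B,C)$ be nondegenerate. A \emph{selection} is a locally constant map $S$
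from $\C\setminus\Gamma$ to the $r$-element subsets of $\{1,\dots,2r\}$, with
$S(x)=\{1,\dots,r\}$ for large $|x|$. Write $S(x)=\{k_1<\dots<k_r\}$. The
selection is \emph{admissible} if each of the functions
\[
u_m(x)=-\log|z_{k_1}(x)\cdots z_{k_m}(x)|,\qquad m=1,\dots,r,
\]
extends to a subharmonic function on $\C$.
\end{definition}

There are finitely many selections. The \emph{principal} selection
$S\equiv\{1,\dots,r\}$ is admissible, because off a finite set its $u_m$ are
locally maxima of harmonic functions. For admissible $S$, let $R_S(x)$ be the
matrix with
\[
R_S(x)\bv_k(x)=z_k(x)\bv_k(x),\qquad k\in S(x),
\]
and put $\mu_S=(2\pi r)^{-1}\Delta u_r$. Near infinity $u_r$ is harmonic and
equals $r\log|x|-\log|\det A|+o(1)$. So $\mu_S$ is a compactly supported
probability measure on $\Gamma$, and
\[
\int\log|x-t|^{-1}\ud\mu_S(t)=\frac1r\log\Bigl|\prod_{k\in S(x)}z_k(x)\Bigr|
-\frac1r\log|\det A|,\qquad x\notin\Gamma .
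\]
The principal selection gives the formulas of \cite{DD}, and we again write
$\mu_0$ for its measure. Every other admissible selection has $\mu_S\neq\mu_0$.

\begin{theorem}\label{thm:exist}
Let $(A,B,C)$ be nondegenerate and let \eqref{rec} be in $\N(A,B,C)$.
\begin{itemize}
\item[(a)] There are an admissible selection $S$ and a set $E$ without
accumulation points in $\C\setminus\Gamma$ such that $P_nP_{n+1}^{-1}\to R_S$
locally uniformly in $\C\setminus(\Gamma\cup E)$. Moreover $\nu_n\to\mu_S$ weakly.
\item[(b)] Suppose that all $C_n$ are nonsingular, and keep all coefficients
except $B_0$ fixed. Then $S$ is principal for every $B_0$ outside a proper
algebraic subset of $\C^{r\times r}$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{pf:exist}. For perturbations confined to the
corners, a genericity statement in the spirit of (b) appears in \cite{KS2}.

\subsection{The set of all limits}

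Let $N(x)=\{j:|z_j(x)|=|z_{j+1}(x)|\}$.

\begin{definition}
A nondegenerate triple is \emph{regular} if at each $x\in\Gamma$ one of the
following holds.
\begin{itemize}
\item[(R1)] The roots are simple, and the gradients at $x$ of the functions
$\log|z_j/z_{j+1}|$, $j\in N(x)$, are linearly independent over $\R$. Here the
roots are continued analytically from $x$.
\item[(R2)] $N(x)=\{j\}$, $z_j(x)=z_{j+1}(x)$, and $(\partial_xf)(z_j(x),x)\neq0$.
\end{itemize}
\end{definition}

For a regular triple, $\Gamma$ consists of analytic arcs on which $N(x)$ has one
element, isolated \emph{crossing points} where it has two, and finitely many
\emph{branch points} of type (R2).

\begin{proposition}\label{prop:generic}
The regular triples contain an open dense subset of $(\C^{r\times r})^3$ of full
measure.
\end{proposition}

For regular triples, admissibility is a finite combinatorial condition.

\begin{proposition}\label{prop:rule}
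Let $(A,B,C)$ be regular. A selection is admissible if and only if, along every
arc with $N(x)=\{j\}$, its values $S_+$ and $S_-$ on the two sides agree outside
$\{j,j+1\}$, and the sets $S_\pm\cap\{j,j+1\}$ are not both equal to $\{j+1\}$.
\end{proposition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $(A,B,C)$ be regular. For every admissible selection $S$ there is a
recurrence in $\N(A,B,C)$, with all $A_n$ and $C_n$ nonsingular, whose selection
in Theorem~\ref{thm:exist} is $S$.

Consequently the limiting zero distributions in $\N(A,B,C)$ are exactly the
measures $\mu_S$ with $S$ admissible. The limit is $\mu_0$ throughout the class
if and only if the principal selection is the only admissible one.
\end{theorem}

These three statements are proved in Sections~\ref{pf:generic}--\ref{pf:main}.

\section{Generalizations of the Nevai class}\label{sec:general}

\subsection{Slowly varying recurrence coefficients}

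Let $A(s),B(s),C(s)$ be continuous on $[0,1]$. Let the blocks of $J_n$ depend on
$n$, with $\max_{k<n}\|A_{k,n}-A(k/n)\|\to0$, and likewise for $B$ and $C$. Write
$\Gamma_0(s)$, $g(x,s)$, $G(x,s)$ for the objects attached to
$(A(s),B(s),C(s))$. Now $\Omega$ denotes the unbounded component of the
complement of the compact set $\bigcup_s\Gamma_0(s)$.

\begin{theorem}\label{thm:slow}
There is a set $E$ without accumulation points in $\Omega$ such that, locally
uniformly in $\Omega\setminus E$,
\[
G_n(x)\to G(x,1),\qquad \frac1n\log|D_n(x)|\to\int_0^1g(x,s)\ud s .
\]
If $\C\setminus\Omega$ has zero area, then $\nu_n$ converges weakly to the
measure whose logarithmic potential in $\Omega$ is $-\frac1r\int_0^1g(x,s)\ud s$.
\end{theorem}

This is a non-Hermitian counterpart of \cite[Theorems 3.1 and 3.2]{DD}; compare
\cite{Sh} for scalar band matrices. It is proved in Section~\ref{pf:slow}.

\subsection{Asymptotically periodic coefficients and wider bands}

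Consider a band matrix with any numbers of sub- and superdiagonals, whose
diagonals converge along each residue class modulo $p$. Cut it into blocks of a
size $r$ that is a multiple of $p$ and exceeds the band width. The result is
block tridiagonal and satisfies \eqref{nevai}. Its off-diagonal blocks are
singular, but Theorems~\ref{thm:ratio} and~\ref{thm:zeros} permit this. They
therefore apply to the sections of size $rn$, with no assumption of positivity or
interlacing.

\section{Examples}\label{sec:examples}

\subsection{Triples with several limits}

\begin{theorem}\label{thm:many}
For every $r\geq2$ there is a nonempty open set of regular triples for which
$\N(A,B,C)$ has at least $2^{\lfloor r/2\rfloor}$ different limiting zero
distributions.
\end{theorem}

\begin{proof}
First let $r=2$. With $\omega=e^{-i\pi/4}$ and $\ep=1/32$, take
\[
A=C=\diag(1+\omega,1-\omega)^{-1},\qquad
B=-A\begin{pmatrix}0&1\\1+i\ep&0\end{pmatrix}.
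\]
Then $f(z,x)=0$ means that $z+z^{-1}$ is an eigenvalue of $A^{-1}(x-B)$, that is,
one of
\[
w_\pm(x)=x\pm\sqrt{d(x)},\qquad d(x)=1+i(\ep-x^2).
\]
On the disc $\mathbb D=\{|x|\leq1/4\}$ we have $|\sqrt d-1|\leq|d-1|\leq3/32$. So
$w_+\neq w_-$ and $|w_\pm|<2$ there. For $|w|<2$ let $\zeta(w)$ be the analytic
solution of $\zeta+\zeta^{-1}=w$ for which $\log|\zeta|$ has the sign of
$-\operatorname{Im}w$. The four roots $\zeta(w_+)^{\pm1}$, $\zeta(w_-)^{\pm1}$
are simple and analytic on $\mathbb D$. Let
$\mathcal B=\{\zeta(w_+),\zeta(w_-)^{-1}\}$. We claim:
\begin{itemize}
\item[($*$)] At the centre of the disc, the branches in $\mathcal B$ have
strictly smaller modulus than all others. At each boundary point, some branch in
$\mathcal B$ has strictly larger modulus than some branch outside $\mathcal B$.
\end{itemize}
At $x=0$ we have $\operatorname{Im}w_+>0>\operatorname{Im}w_-$, which gives the
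first assertion. Let $|x|=1/4$. If $\operatorname{Re}x^2>\ep$, then
$\operatorname{Im}\sqrt d<0$. Otherwise $|\operatorname{Im}x|\geq1/8>3/32$. In
both cases $|\operatorname{Im}x|>\operatorname{Im}\sqrt d$, so
$\operatorname{Im}w_+<0$ or $\operatorname{Im}w_->0$. One branch in $\mathcal B$
therefore has larger modulus than its reciprocal.

For general $r$, take the direct sum of the triples $(A,B+ltI_2,C)$,
$1\leq l\leq\lfloor r/2\rfloor$, and add the scalar triple $(1,0,1)$ if $r$ is
odd. Let $t>0$ be large. On $\mathbb D_j=\mathbb D+jt$, the summands other than
the $j$th have $z+z^{-1}=(1\pm\omega)(j-l)t+O(1)$ or $z+z^{-1}=jt+O(1)$. These
values are large and distinct. They contribute $r-2$ very small and $r-2$ very
large simple roots. Adding the small ones to $\mathcal B$ gives a set
$\mathcal B_j$ of $r$ branches satisfying ($*$) on $\mathbb D_j$.

Simplicity of the roots on $\mathbb D_j$ and ($*$) survive small perturbations.
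By Proposition~\ref{prop:generic} they hold on a nonempty open set of regular
triples. For such a triple, let $U_j\subset\mathbb D_j$ be the set where the
branches in $\mathcal B_j$ are strictly smaller than all others. It is open and
nonempty, its closure avoids $\partial\mathbb D_j$, and
$\partial U_j\subset\Gamma_0$. On any subfamily of the $U_j$ put
$S=\{1,\dots,r-1,r+1\}$, and let $S$ be principal elsewhere. The functions $u_m$
with $m<r$ are those of the principal selection. On a disc $\mathbb D_j$ of the
subfamily, $u_r$ is the maximum of the harmonic functions $-\log|\prod z_k|$ over
all $r$-sets of branches other than $\mathcal B_j$. Hence $S$ is admissible.
Different subfamilies give different $u_r$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{A recurrence without a limit}\label{ex:none}

Let $A_n=\diag(1,4)$, $C_n=A_n^{-1}$ and
\[
B_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
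B_m=\begin{pmatrix}0&0\\ \ep_m&0\end{pmatrix}\quad(m\geq1),
\]
where $\ep_m=1/j$ if $m=j!$ and $\ep_m=0$ otherwise. Write $x=\phi+\phi^{-1}$
with $|\phi|\geq1$. The roots are $\phi^{\pm1}$ and $4\phi^{\pm1}$, so $\Gamma$
consists of a segment and an ellipse. Of the conditions for nondegeneracy, only
the independence of the null vectors fails.

Multiply the second coordinate at site $m$ by $4^m$. This turns $J_n$ into two
coupled free Jacobi matrices, and a Schur complement of rank one gives
\[
D_n=U_n^2-\sum_{m=1}^{n-1}\ep_m4^mU_{n-1-m}^2,\qquad
U_k=\frac{\phi^{k+1}-\phi^{-k-1}}{\phi-\phi^{-1}} .
\]
Let $1<|\phi|<2$. Along $n=j!$ we get
$\limsup\frac1n\log|D_n|\leq2\log|\phi|<\log4$. Along $n=j!+1$ the last term
dominates, and $\frac1n\log|D_n|\to\log4$. Weak convergence of $\nu_n$ would
force convergence of these functions in $L^1_{\rm loc}$. So $\nu_n$ has no limit.

\section{Proofs}\label{sec:proofs}

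\subsection{Proof of Theorem~\ref{thm:ratio}}\label{pf:ratio}

\emph{The exceptional set.} Let $J_n^\rho$ arise from $J_n$ on replacing
$A_k,C_k$ by $\rho^{-1}A_k,\rho C_k$. This is conjugation by $\diag(\rho^kI_r)$,
so $G_n$ is unchanged. Let $J^\rho$ be the corresponding infinite matrix on
$\ell^2(\mathbb Z_{\geq0},\C^r)$, and define on the same space
\[
(\tilde J^\rho y)_j=\rho^{-1}Ay_{j-1}+By_j+\rho Cy_{j+1},\qquad y_{-1}=0 .
\]
A block Toeplitz operator whose continuous symbol has nonvanishing determinant of
winding number zero is Fredholm of index zero \cite[Chapter 6]{BS}. Hence so are
$x-J^\rho$ and $x-\tilde J^\rho$ when $\rho$ is separating at $x$.

The kernel of either operator corresponds to the solutions of the equations for
$\rho=1$ that are square summable after multiplication by $\rho^{j}$,
respectively $\rho^{-j}$. Its dimension is therefore monotone in $\rho$. For the
transposed operator the dimension is monotone in the opposite direction. The two
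dimensions are equal, so neither depends on the separating $\rho$.

Let $E$ be the set of $x\in\Omega$ at which $x-J^\rho$ or $x-\tilde J^\rho$ is
not invertible. Locally $\rho$ can be kept fixed. The analytic Fredholm theorem
then shows that each accumulation point of $E$ in $\Omega$ is interior to $E$.
Since $\Omega$ is connected and large $x$ are not in $E$, there are no such points.

\emph{Convergence.} Let $x\in\Omega\setminus E$, and let $c>0$ be a common lower
bound for the two operators. Take smooth real $\phi_1,\phi_2$ on $[0,1]$ with
$\phi_1^2+\phi_2^2=1$, vanishing on $[2/3,1]$ and $[0,1/3]$ respectively. Let
$\phi_i$ act on block $k$ as multiplication by $\phi_i(k/n)$. On vectors
$\phi_1y$ the matrix $J_n^\rho$ acts as $J^\rho$. On vectors $\phi_2y$, with the
blocks in reverse order, it acts as $\tilde J^\rho+o(1)$. The commutators
$[\phi_i,J_n^\rho]$ have norm $O(1/n)$. Therefore
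\begin{equation}\label{stable}
\|(x-J_n^\rho)y\|^2=\sum_i\|\phi_i(x-J_n^\rho)y\|^2\geq(c^2-o(1))\|y\|^2 .
\end{equation}
The inverses are thus bounded for large $n$, uniformly near $x$. The reversed
matrices $J_n^\rho$ converge strongly to $\tilde J^\rho$, so their resolvents
converge strongly too. Hence $G_n$ tends to the corner block $G$ of
$(x-\tilde J^\rho)^{-1}$. By Vitali's theorem the convergence is locally uniform.

\emph{The limit.} Solve $(x-\tilde J^\rho)y=(w,0,0,\dots)$, so that $y_0=Gw$. The
shifted sequence $(y_{j+1})$ solves the same equation with $\rho^{-1}Ay_0$ in
place of $w$. By induction $y_j=(R/\rho)^jGw$. The first row of the equation now
reads $(xI_r-B-CR)G=I_r$. So $G$ is invertible, and
\begin{equation}\label{factor}
-zF(z,x)=(I_r-zCG)\,G^{-1}(zI_r-R).
\end{equation}
Because $y\in\ell^2$ for every $w$, the eigenvalues of $R$ lie in $|z|<\rho$. By
\eqref{factor} they account for all $r$ roots in the closed disc. Hence they are
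$z_1,\dots,z_r$, and $I_r-zCG$ is invertible for $|z|\leq\rho$. The description
of the eigenvectors follows. Averaging $\log|\det|$ of \eqref{factor} over
$|z|=\rho$ gives $g=-\log|\det G|$. The last assertion follows from \eqref{Gn}.
\qed

\subsection{Proof of Theorem~\ref{thm:zeros}}\label{pf:zeros}

The norms $\|J_n\|$ are bounded, so the $\nu_n$ live on a fixed compact set. For
such measures, weak convergence implies convergence of the potentials in
$L^1_{\rm loc}$. Also, a measure is determined by its potential almost
everywhere. By compactness we obtain the following principle.
\begin{itemize}
\item[(P)] If $\frac1{rn}\log|D_n|\to u$ almost everywhere, then $\nu_n$
converges weakly to a measure whose potential is $-u$ almost everywhere.
\end{itemize}
By Theorem~\ref{thm:ratio} and \eqref{Gn}, $\frac1n\log|D_n|\to g$ on
$\Omega\setminus E$. This set has full measure, since $\Omega$ is semialgebraic
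and dense. So (P) applies. As $g$ is harmonic in $\Omega=\C\setminus\Gamma_0$,
the limit is supported on $\Gamma_0$ and the formula holds everywhere in $\Omega$.
\qed

\subsection{Proof of Theorem~\ref{thm:exist}}\label{pf:exist}

Write \eqref{rec} as $Y_{n+1}=T_nY_n$, where
\[
Y_n=\begin{pmatrix}P_n\\P_{n-1}\end{pmatrix},\qquad
T_n(x)\to T(x)=\begin{pmatrix}A^{-1}(x-B)&-A^{-1}C\\ I_r&0\end{pmatrix}.
\]
The matrix $T(x)$ has the eigenvalues $\lambda_k=1/z_k$, with eigenvectors
$q_k=\binom{\bv_k}{z_k\bv_k}$. We use a form of the Poincar\'e--Perron theorem
with parameters (compare \cite{BFS}), and include the proof.

\begin{lemma}\label{lem:PP}
Let $\mathbb D$ be a disc whose closure is disjoint from $\Gamma$. There are
$n_0\geq1$ and analytic matrices $Q_n$ on $\mathbb D$, converging uniformly to
$(q_1,\dots,q_{2r})$, such that $Q_{n+1}^{-1}T_nQ_n$ is diagonal for $n\geq n_0$.
\end{lemma}

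\begin{proof}
Choose the $q_k$ analytic near $\overline{\mathbb D}$ and use them as a basis.
Fix $k$. We seek the $k$th column of $Q_n$ in the form $e_k+\eta_n$ with
$\eta_{n,k}=0$. The vector $T_n(e_k+\eta_n)$ is proportional to $e_k+\eta_{n+1}$
if
\[
\eta_{n+1,j}=\theta_j\eta_{n,j}+h_{n,j}(\eta_n),\qquad
\theta_j=\lambda_j/\lambda_k,\quad j\neq k .
\]
Here $h_n$ is analytic, and $h_n$ and its $\eta$-derivative tend to zero
uniformly for $x\in\mathbb D$ and $\|\eta\|\leq1$. It suffices to solve
\[
\eta_{n,j}=\sum_{m=n_0}^{n-1}\theta_j^{\,n-1-m}h_{m,j}(\eta_m)\quad(j>k),\qquad
\eta_{n,j}=-\sum_{m\geq n}\theta_j^{\,n-1-m}h_{m,j}(\eta_m)\quad(j<k).
\]
On $\overline{\mathbb D}$ we have $|\theta_j|<1$ for $j>k$ and $|\theta_j|>1$ for
$j<k$. For large $n_0$ the right-hand sides therefore define a contraction of the
unit ball in the space of sequences of bounded analytic functions that tend to
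zero uniformly.
\end{proof}

The lemma gives $Y_n=Q_n\Lambda_nZ$, where $Z=Q_{n_0}^{-1}Y_{n_0}$ and
$\Lambda_n$ is diagonal, with $\Lambda_{n+1,k}/\Lambda_{n,k}\to\lambda_k$
uniformly. The matrix $Z$ has rank $r$ over the field of meromorphic functions on
$\mathbb D$, because $\det P_{n_0}\not\equiv0$. Let $S$ be the set of $k$ such
that row $k$ of $Z$ is independent of the preceding rows over this field. Let
$Z_S$ consist of these rows. The columns of $ZZ_S^{-1}$ have the form
\[
e_i+\sum_{k>i,\ k\notin S}c_{ki}(x)e_k,\qquad i\in S .
\]
Since $\Lambda_{n,k}/\Lambda_{n,i}\to0$ for $k>i$, we get, locally uniformly away
from the zeros of $\det Z_S$,
\begin{equation}\label{Yn}
Y_n=\bigl((q_i)_{i\in S}+o(1)\bigr)\diag(\Lambda_{n,i})_{i\in S}\,Z_S .
\end{equation}
By nondegeneracy, $(\bv_i)_{i\in S}$ is invertible apart from isolated points.
Hence $P_{n-1}P_n^{-1}\to R_S$ locally uniformly off a discrete subset of
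$\mathbb D$. The eigenvalues of the limit determine $S$, so the sets obtained on
overlapping discs agree. By Theorem~\ref{thm:ratio}, $S=\{1,\dots,r\}$ for large
$|x|$. Thus $S$ is a selection.

Let $\wedge^mP_n$ be the matrix of $m\times m$ minors of $P_n$. By \eqref{Yn},
\[
\frac1n\log\|\wedge^mP_n\|\to u_m\qquad\text{almost everywhere}.
\]
The functions on the left are subharmonic on $\C$ and locally uniformly bounded
above. Such a sequence either tends to $-\infty$ locally uniformly, or has a
subsequence converging in $L^1_{\rm loc}$ to a subharmonic function
\cite[Theorem 4.1.9]{Hor}. So $u_m$ agrees with a subharmonic function almost
everywhere, and then everywhere off $\Gamma$, where $u_m$ is harmonic. Hence $S$
is admissible. Taking $m=r$ gives $\frac1n\log|D_n|\to u_r+\log|\det A|$ almost
everywhere. Now (P) proves (a).

For (b), fix a point $x$ in a component of $\C\setminus\Gamma$. There $Z(x)$ is
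the product of an invertible matrix, independent of $B_0$, with
$Y_1(x)=\binom{A_1^{-1}(x-B_0)}{I_r}$. As $B_0$ varies, the column space of
$Y_1(x)$ runs through a dense set of $r$-dimensional subspaces. So the
determinant of the first $r$ rows of $Z(x)$ is a nonzero polynomial in $B_0$.
When it does not vanish, $S=\{1,\dots,r\}$ on that component. There are finitely
many components. \qed

\subsection{Proof of Proposition~\ref{prop:generic}}\label{pf:generic}

The regular triples form a semialgebraic set, so it suffices to show that almost
every triple is regular. We may assume that $A$ and $C$ are nonsingular.

The condition $\dim\ker F(z,x)\geq2$ has complex codimension at least $4$ in the
variables $(z,x,A,B,C)$, since $B$ is free. So for almost every triple, all
eigenspaces of all $T(x)$ are one-dimensional. The characteristic polynomial is a
submersion at any matrix with this property. It remains a submersion when
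restricted to the matrices with lower block row $(I_r\ 0)$. Indeed, with
$\Pi=(0\ I_r)$, conjugating a nearby matrix $M$ by $\binom{\Pi M}{\Pi}$ is an
analytic retraction onto them. Hence $(x,A,B,C)\mapsto\det(\lambda-T(x))$ is a
submersion on the open set where the eigenspaces are one-dimensional.

Partition the monic polynomials with nonzero constant term according to the
multiplicities of their roots and the coincidences among the moduli. This gives
finitely many real submanifolds. By Sard's theorem, for almost every triple the
map $x\mapsto\det(\lambda-T(x))$ is transversal to all of them. In particular it
misses those of real codimension greater than two. The others describe simple
roots with $|N(x)|\leq2$, or one double root and no further coincidence.
Transversality to these is (R1) and (R2), respectively. It also implies that
$\Gamma$ has no interior points.

Finally, the triples with simple roots at $x=0$ form a connected complex
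manifold. On it, the failure of the independence condition at $x=0$ is an
analytic condition. It is enough to give one triple where it does not fail.
Choose distinct nonzero $z_k$ and generic $\bv_k$, so that the $q_k$ form a
basis. The matrix with eigenvectors $q_k$ and eigenvalues $1/z_k$ has lower block
row $(I_r\ 0)$. So it equals $T(0)$ for $A=I_r$ and suitable $B,C$. \qed

\subsection{Proof of Proposition~\ref{prop:rule}}

Let $S$ be admissible. On each side of the arc, $u_m$ is the restriction of a
function that is harmonic across the arc. A jump would put a double layer into
$\Delta u_m$, which is a measure. So all $u_m-u_{m-1}$ are continuous, and the
moduli selected on the two sides agree along the arc. This is the first
condition. If the second failed, $u_r$ would be the minimum of two harmonic
functions with different gradients, which is not subharmonic.

Conversely, under the two conditions each $u_m$ is, near any arc, harmonic or the
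maximum of two harmonic functions. The remaining points of $\Gamma$ are isolated,
and they are removable because $u_m$ is bounded near them. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

Fix an admissible selection $S$. We first construct a continuous field of
subspaces $L(x)$ that $T(x)^n$ drives to the selected eigenvectors. A
$\dbar$-problem makes this field analytic, at the cost of a perturbation of $T$
that tends to zero. Finally we show that, after a further adjustment, the field
is generated by finitely many initial steps of a recurrence.

\subsubsection*{Step 1: a field of subspaces}

For $x\notin\Gamma$, let $X(x)$ be the set of subspaces of $\C^{2r}$ having a
basis
\begin{equation}\label{cell}
l_i=q_i+\sum_{k>i,\ k\notin S(x)}c_{ki}\,q_k,\qquad i\in S(x).
\end{equation}
This is a Schubert cell, and the $c_{ki}$ are global coordinates on it. Near a
point with simple roots we use analytic eigenvectors as a basis of $\C^{2r}$. In
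this basis $X$ is constant on each of the sectors cut out by $\Gamma$. If
$x\in\Gamma$ is not a branch point, define $X(x)$ as the intersection of the
cells of the sectors adjacent to $x$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] On an arc of $\Gamma$, the set $X(x)$ is a nonempty connected manifold.
\item[(b)] At a crossing point, $X(x)$ is nonempty.
\item[(c)] Near a branch point $x_0$ there is an analytic family of subspaces
$L(x)$ with $L(x)\in X(x)$ for $x\neq x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:rule} throughout.

(a) Let $N(x)=\{j\}$. Crossing the arc interchanges the labels $j$ and $j+1$ of
two analytic branches. If both or neither are selected, the two cells coincide.
Otherwise we may assume $j\in S_+$. In the coordinates of the cell on the
$+$~side, $X(x)$ is $\{c_{j+1,j}\neq0\}$ if $j\in S_-$, and $\{c_{j+1,j}=0\}$ if
$j+1\in S_-$.

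(b) Split the roots into groups of equal modulus at $x$. A group has $s\leq3$
members, and the number $p$ of selected members is the same in all sectors. We
choose a $p$-dimensional subspace in the span of the eigenvectors of each group,
and take the direct sum. The cases $p=0$ and $p=s$ are trivial, which leaves
$p=1$ and $p=s-1$.

By (R1) there are real local coordinates in which the differences of the
functions $\log|z_k|$ within each group are linear. Fix one branch $z_*$ of the
group, and sum $-\log|z_k/z_*|$ over the selected members. The sum is continuous
and piecewise linear. Near each arc it is linear or the maximum of two linear
functions. So it is convex, and equals the maximum of its linear pieces.

If $p=1$, let $O$ be the set of branches of the group that are selected in some
sector. In every sector the selected branch is then the member of $O$ of smallest
modulus. Take the line spanned by $\sum_{k\in O}q_k$. If $p=s-1$, let $O$ be the
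set of branches omitted in some sector. The omitted branch is always the member
of $O$ of largest modulus. Take the hyperplane
$\{\sum a_kq_k:\sum_{k\in O}a_k=0\}$. In each sector these subspaces have bases
of the form \eqref{cell}.

(c) By (R2), the function $(\log(z_j/z_{j+1}))^2$ is a local coordinate at $x_0$.
So $\Gamma$ is locally a single arc ending at $x_0$, and $S_+=S_-$. Thus
$S\cap\{j,j+1\}$ is $\emptyset$, $\{j,j+1\}$ or $\{j\}$. The spectral subspace of
$T(x)$ for $\lambda_j,\lambda_{j+1}$ is two-dimensional and analytic in $x$. In
the three cases take, respectively, its zero subspace, all of it, or an analytic
family of lines in it that contain no eigenvector for $x\neq x_0$. Such lines
exist near $x_0$, since being an eigenvector is an analytic condition that a
generic analytic section does not satisfy identically. Add the $q_i$ with
$i\in S\setminus\{j,j+1\}$.
\end{proof}

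Let $K$ be a large closed disc from which small open discs around the branch
points have been removed. Choose the circles transversal to $\Gamma$ and away
from the crossing points. On the closed small discs define $L$ by
Lemma~\ref{lem:local}(c). On and outside the large circle put
\[
L(x)=\graph R(x)=\{(y,R(x)y):y\in\C^r\},
\]
with $R$ from Theorem~\ref{thm:ratio}. This subspace is spanned by
$q_1,\dots,q_r$ and is invariant under $T(x)$. It is analytic in $x$, and
$R(x)\to0$ as $x\to\infty$. Thus $L(x)\in X(x)$ on $\partial K$.

Take a smooth triangulation of $K$ such that $\Gamma\cap K$ is a union of edges,
the crossing points are vertices, and each triangle lies in a disc free of branch
points. At each vertex $x\notin\partial K$ choose $L(x)\in X(x)$. Along an open
edge, $X$ is a fixed connected manifold in the analytic eigenbasis, and it
contains the values at the endpoints. On each edge not in $\partial K$, join
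these values by a smooth path in $X$. On the boundary of a triangle, $L$ now
takes values in the cell of that triangle, and its coordinates $c_{ki}$ are
Lipschitz. Extend them to Lipschitz functions on the triangle.

We obtain a continuous field $L$ on $\C$, analytic outside $K$, with
$L(x)\in X(x)$ for $x\notin\Gamma$. By \eqref{cell},
\begin{equation}\label{attract}
T(x)^nL(x)\to L_S(x):=\spn\{q_i(x):i\in S(x)\},\qquad x\notin\Gamma .
\end{equation}

\subsubsection*{Step 2: the $\dbar$-problem}

Define a $2r\times2r$ matrix function $\alpha$ by $\alpha=0$ outside $K$ and, in
each open triangle,
\[
\alpha q_i=-\sum_{k>i,\ k\notin S}(\dbar c_{ki})\,q_k\quad(i\in S),\qquad
\alpha q_k=0\quad(k\notin S).
\]
Then $\dbar l_i+\alpha l_i=0$. In the eigenbasis, $\alpha_n:=T^n\alpha T^{-n}$
has the entries $-(\dbar c_{ki})(z_i/z_k)^n$ with $k>i$. These are uniformly
bounded and tend to zero almost everywhere. The eigenbasis is analytic on each
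closed triangle, so $\|\alpha_n\|_{L^3}\to0$.

For $h\in L^3(K)$ let $\mathcal Ch(x)=\frac1\pi\int_Kh(t)(x-t)^{-1}\ud^2t$. This
function is continuous, belongs to $W^{1,3}_{\rm loc}$, and satisfies
$\dbar\mathcal Ch=h$ and $\|\mathcal Ch\|_\infty\leq c_K\|h\|_{L^3}$
\cite[Chapter 4]{AIM}. So for large $n$ the equation
\[
M_n=I_{2r}+\mathcal C(M_n\alpha_n)
\]
has a bounded continuous solution, given by a Neumann series. We have
$M_n\to I_{2r}$ uniformly and $\dbar M_n=M_n\alpha_n$. At infinity,
$M_n=I_{2r}+m_nx^{-1}+O(x^{-2})$ with $m_n\to0$.

Put $\hat T_n=M_{n+1}TM_n^{-1}$. Since $\alpha_{n+1}T=T\alpha_n$, we get
$\dbar\hat T_n=0$, so $\hat T_n$ is entire. Let $\dot T=\diag(A^{-1},0)$ be the
coefficient of $x$ in $T$. Liouville's theorem gives
$\hat T_n=T+m_{n+1}\dot T-\dot Tm_n$. The correction has a zero lower right
block. Hence
\begin{equation}\label{form}
\hat T_n(x)=\begin{pmatrix}xA^{-1}+\beta_n&\gamma_n\\ \delta_n&0\end{pmatrix}\to T(x),
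\end{equation}
with constant blocks $\beta_n,\gamma_n,\delta_n$. For large $n$ the blocks
$\gamma_n$ and $\delta_n$ are nonsingular.

The subspaces $L_n=M_nT^nL$ satisfy $\hat T_nL_n=L_{n+1}$, and $L_n\to L_S$ off
$\Gamma$ by \eqref{attract}. In each triangle,
\[
\dbar(M_nT^nl_i)=M_nT^n(\alpha l_i+\dbar l_i)=0 .
\]
So $L_n$ is continuous on $\C$ and analytic off the edges. By Morera's theorem it
is an analytic map from $\C$ to the Grassmannian. Near infinity
$L_n=M_n\graph R$, which tends to $\C^r\oplus0$. Therefore $L_n$ is the graph of
a rational matrix function that vanishes at infinity.

Define a \emph{tail} to be a sequence $(\hat T_n)_{n\geq0}$ as in \eqref{form},
with all $\gamma_n,\delta_n$ nonsingular, together with a rational $r\times r$
matrix function $\Sigma$, $\Sigma(\infty)=0$, such that
\begin{equation}\label{tail}
\hat T_{n-1}(x)\cdots\hat T_0(x)\graph\Sigma(x)\to L_S(x)
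\qquad\text{for almost every }x .
\end{equation}
After a shift of the index, we have constructed a tail.

\subsubsection*{Step 3: making the Hankel matrices nonsingular}

Write $\Sigma=\sum_{j\geq0}\sigma_jx^{-j-1}$ and
$\HH_k=(\sigma_{i+j})_{i,j=0}^{k-1}$. A \emph{realization of size $d$} is a
representation $\Sigma=c(x-a)^{-1}b$ with $a$ of size $d\times d$. Realizations
exist, and if $d$ is the smallest size, then $\HH_k$ has rank $d$ for all
$k\geq d$ \cite{Kai}. The next lemma is a version of double commutation \cite{GT}.

\begin{lemma}\label{lem:rank}
Let $N\geq1$, and consider a tail whose function $\Sigma$ has a realization of
size $d$. There is another tail whose function has a realization of size $d+1$,
and for which each of $\HH_1,\dots,\HH_N$ is nonsingular or has larger rank than
before.
\end{lemma}

\begin{proof}
For large $\xi\in\C$, the equations
\[
W_n=-\Theta_n^{-1}\gamma_n,\qquad \Theta_n=\xi A^{-1}+\beta_n-W_{n+1}\delta_n
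\]
define a contraction on the unit ball of bounded matrix sequences. The solution
satisfies $W_n=O(1/\xi)$ and $\Theta_n^{-1}=O(1/\xi)$, uniformly in $n$. Given a
column $\bu_0=\bu$ and a row $\bw_0=\bw$, put
\[
\bu_{n+1}=\delta_nW_n\bu_n,\quad \bw_{n+1}=\bw_n\Theta_n^{-1},\quad
s_n=\begin{pmatrix}W_n\\I_r\end{pmatrix}\bu_n,\quad
t_n=\bw_n\begin{pmatrix}I_r&-W_n\end{pmatrix}.
\]
These sequences decay exponentially, and
\[
\hat T_n(\xi)s_n=s_{n+1},\qquad t_{n+1}\hat T_n(\xi)=t_n,\qquad t_ns_n=0 .
\]
For small $\ep\neq0$ define
\[
\frac1{\ep_n}=\frac1\ep-\sum_{k<n}t_{k+1}\dot Ts_k,\qquad
\Phi_n(x)^{\pm1}=I_{2r}\pm\frac{\ep_ns_nt_n}{x-\xi}.
\]
Insert $\hat T_n(x)=\hat T_n(\xi)+(x-\xi)\dot T$ into
$\Phi_{n+1}\hat T_n\Phi_n^{-1}$. There is no double pole at $\xi$, and the
residue is
\[
(\ep_{n+1}-\ep_n-\ep_n\ep_{n+1}t_{n+1}\dot Ts_n)\,s_{n+1}t_n=0 .
\]
What remains is
\[
\Phi_{n+1}\hat T_n\Phi_n^{-1}=\hat T_n+\ep_{n+1}s_{n+1}t_{n+1}\dot T-\ep_n\dot Ts_nt_n .
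\]
This again has the form \eqref{form}, with nonsingular off-diagonal blocks if
$\ep$ is small. Since $\Phi_n(x)\to I_{2r}$, we obtain a new tail whose function
is determined by $\graph\Sigma_\ep=\Phi_0\graph\Sigma$.

To compute $\Sigma_\ep$, write $W=W_0$ and
$\Phi_0\binom{y}{\Sigma y}=\binom{y}{\Sigma y}+\eta s_0$, and let
$\tilde y=y+\eta W\bu$ be the upper block. With $h=(x-a)^{-1}by$ we have
\[
xh=ah+b(\tilde y-\eta W\bu),\quad
x\eta=\xi\eta+\ep\bw(\tilde y-\eta W\bu-Wch),\quad
\Sigma_\ep\tilde y=ch+\eta\bu .
\]
This is a realization of $\Sigma_\ep$ of size $d+1$, with state $(h,\eta)$, and
it depends polynomially on $\ep$. Eliminating the state gives
\begin{equation}\label{first}
\Sigma_\ep=\Sigma+\ep\,\frac{(I_r-\Sigma W)\bu\bw(I_r-W\Sigma)}{x-\xi}+O(\ep^2).
\end{equation}

The matrix $\HH_k$ represents the bilinear form
$\frac1{2\pi i}\oint p\,\Sigma\,q\ud x$ on row and column polynomials of degree
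less than $k$, the integral being over a large circle. For each singular $\HH_k$
with $k\leq N$, fix a nonzero left null vector $p$ and right null vector $q$. Let
$p_*$ and $q_*$ be their leading coefficients. Choose $\bu,\bw$ so that
$p_*\bu\neq0$ and $\bw q_*\neq0$ for all these $k$.

Now pair the coefficient of $\ep$ in \eqref{first} with $p$ and $q$. As
$\xi\to\infty$, the poles of $\Sigma$ contribute $O(1/\xi)$, and the pole at
$\xi$ contributes
\[
\xi^{\deg p+\deg q}\bigl((p_*\bu)(\bw q_*)+o(1)\bigr).
\]
Fix $\xi$ so large that all these pairings are nonzero. Then the Schur complement
of a maximal nonsingular submatrix of $\HH_k$ becomes nonzero to first order in
$\ep$. So the rank increases for small $\ep\neq0$. Nonsingular $\HH_k$ stay
nonsingular.
\end{proof}

Let $d$ be the smallest size of a realization for the tail of Step 2, and put
$N=2d+1$. For $k\leq N$ the corank of $\HH_k$ is at most $rN-d$. Indeed, it
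equals $rk-d$ if $k\geq d$, and it is at most $rd$ if $k<d$. Apply
Lemma~\ref{lem:rank} exactly $rN-d$ times. We obtain a tail for which
$\HH_1,\dots,\HH_N$ are nonsingular and $\Sigma=c(x-a)^{-1}b$, with $a$ of size
$rN$.

\subsubsection*{Step 4: the recurrence}

We apply the block Lanczos reduction. Let $\mathcal K=(b,ab,\dots,a^{N-1}b)$, and
let $\mathcal O$ have the block rows $c,ca,\dots,ca^{N-1}$. Then
$\mathcal O\mathcal K=\HH_N$, so both square matrices are invertible. Since all
$\HH_k$, $k\leq N$, are nonsingular, there is a factorization
$\HH_N=\mathcal L\,\mathcal U$ into block lower and upper triangular matrices.
Put $V=\mathcal K\,\mathcal U^{-1}=\mathcal O^{-1}\mathcal L$.

The first expression for $V$ shows that $V^{-1}aV$ is block upper Hessenberg with
nonsingular subdiagonal blocks. The second shows that it is block lower
Hessenberg with nonsingular superdiagonal blocks. Moreover $V^{-1}b$ and $cV$
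vanish except for their first blocks $b_0$ and $c_0$, which are nonsingular.
Reversing the order of the blocks of $V^{-1}aV$, we get a block Jacobi matrix
$J_N$ with nonsingular off-diagonal blocks and
\[
\Sigma=c_0G_Nb_0 .
\]
Take the initial coefficients of \eqref{rec} from $J_N$. Put $A_N=b_0$ and
$\delta_{-1}=c_0$, and for $n\geq0$ define
\[
A_{N+n+1}=A,\qquad B_{N+n}=-A\beta_n,\qquad C_{N+n}=-A\gamma_n\delta_{n-1}.
\]
By \eqref{form} this recurrence is in $\N(A,B,C)$, and all $A_n,C_n$ are
nonsingular. By \eqref{Gn} we have $c_0P_{N-1}=\Sigma P_N$. By construction,
\[
\hat T_{n-1}\cdots\hat T_0\begin{pmatrix}P_N\\ \Sigma P_N\end{pmatrix}
=\begin{pmatrix}P_{N+n}\\ \delta_{n-1}P_{N+n-1}\end{pmatrix}.
\]
Now $\delta_n\to I_r$, and $L_S=\graph R_S$ almost everywhere. So \eqref{tail}
says that $P_{n-1}P_n^{-1}\to R_S$ almost everywhere. The selection of this
recurrence is therefore $S$. The remaining assertions of Theorem~\ref{thm:main}
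follow from Theorem~\ref{thm:exist}(a). \qed

\subsection{Proof of Theorem~\ref{thm:slow}}\label{pf:slow}

Let $E$ consist of the points of $\Omega$ at which $x-J^\rho$, formed with the
constant coefficients at $s=0$, or $x-\tilde J^\rho$, formed at $s=1$, is not
invertible for separating $\rho$. By Section~\ref{pf:ratio}, $E$ has no
accumulation points in $\Omega$.

Fix $x\in\Omega\setminus E$. The separating radii at $s$ form an open interval
whose endpoints are continuous in $s$. So we can choose a continuous separating
$\rho(s)$. Replace $A_{k,n},C_{k,n}$ by $\rho(k/n)^{-1}A_{k,n}$ and
$\rho(k/n)C_{k,n}$, which leaves $G_n$ unchanged. The two half-line operators
above, and the two-sided operators with symbols $F(\rho(s)z,x)$ for
$0\leq s\leq1$, have a common lower bound $c>0$.

Take finitely many smooth real $\phi_i$ with $\sum\phi_i^2=1$, supported on
intervals so short that the rescaled coefficients vary by less than $c/10$ on
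each. On vectors $\phi_iy$, the rescaled matrix $x-J_n$ is within $c/2$ of one of
these frozen operators for large $n$. So \eqref{stable} holds with $c/2$ in place
of $c$. As before, $G_n\to G(\cdot,1)$ locally uniformly, and compact subsets of
$\Omega\setminus E$ eventually contain no zeros of $D_n$.

For large $|x|$, apply this result to the leading $k\times k$ block sections of
$J_n$, with $k/n\to s>0$. The determinants of their corner blocks are bounded
above and below, their moduli tend to $e^{-g(x,s)}$, and their product over $k$
is $1/D_n$. By dominated convergence, $\frac1n\log|D_n|\to\int_0^1g(x,s)\ud s$
for large $|x|$. The functions $\frac1n\log|D_n|$ are eventually harmonic and
uniformly bounded on each compact subset of the connected set
$\Omega\setminus E$, and the integral is harmonic in $\Omega$. So the convergence
extends to $\Omega\setminus E$, locally uniformly. The last assertion follows
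from (P). \qed

\end{document}
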